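\documentclass[prl,aps,10pt,floatfix,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Position Measurements Approach All L\"uders Bounds in Every State of a Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leggett-Garg inequalities (LGIs) are studied for a harmonic oscillator when each measurement asks only whether the particle lies in a given region. For a coherent state and the two halves of the well, the known violations are about a quarter of the quantum maximum. It is proved that with striped regions every matrix of two-time correlators allowed for two-outcome projective measurements can be approximated, in every state and with vanishing two-time signalling. Thus every LGI on these correlators can be violated arbitrarily close to its L\"uders bound, at any mass and temperature and without an ancilla. For a coherent state of large amplitude one fixed region suffices. For four times, an ordinary grating of period $d$ already gives at least $2\sqrt2-20\,d/\lambda$, where $\lambda$ is the de Broglie wavelength at the mean energy. In a hot oscillator, stripes of this scale are also shown to be necessary.
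\end{abstract}

\maketitle

\textit{Introduction}: A macrorealist holds that an object has definite properties at all times, and that these can be found out without altering its future. Leggett-Garg inequalities (LGIs) put this view to the test \cite{LG}. Quantum mechanics violates them, but for two-outcome projective measurements only up to the so-called L\"uders bounds \cite{Fritz,BMKG}. Bose, Home and Mal \cite{BHM} proposed a test in which a harmonic oscillator starts in a coherent state and one observes which half of the well it occupies. The state, the dynamics and the observable then all have classical counterparts, and no auxiliary quantum system is needed. How large can the violation be with such modest means?

For the half-well measurement, Mawby and Halliwell \cite{MH} searched numerically over coherent states and found at most $2.216$ for the four-time LGI, against the L\"uders bound $2\sqrt2$. (The preprint version of Ref.~\cite{BHM} lists values up to $2.8$. Supplement~V shows that this value does not follow from the stated parameters.) The first excited state gives $2.615$ \cite{MH0}. A window in place of a half-line improves the two-time violation for Gaussian states \cite{Hat}, and moving the boundary between measurements makes it independent of the mass \cite{Das}. Periodic binning of position \cite{Larsson} has been explored numerically for squeezed states \cite{MV}.

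Nearly maximal violations are known for other kinds of measurement. Projectors onto squeezed coherent states give $98\%$ of the two-time bound \cite{Hir}. Asadian, Brukner and Rabl \cite{ABR} approach the three-time bound, even in thermal states, by reading unsharp modular variables through a qubit. Their use of large wave numbers, with the delays tuned to fix a commutator phase, is the closest precedent for our limit. Their correlators are at most $1/2$ in modulus in that limit, so the four-time LGI is not violated there. Finally, a recent preprint \cite{rotor} obtains a ``quantum carpet'' correlator for a free rotor with a sharp two-valued readout, and reports finding no three-time value above $\sqrt2$.

The present paper shows that sharp position measurements, on any oscillator state, come arbitrarily close to \emph{every} quantum correlator matrix. It then gives an explicit one-grating scheme for the LGI of Ref.~\cite{BHM}, and finds the resolution that any scheme needs at high temperature.

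\textit{LGI and negative-result measurement}: Let $Q_j=\pm1$ be the outcome at time $t_j$, with $t_1<\dots<t_N$. Each run measures one pair of times. This gives probabilities $P_{ab}(t_i,t_j)$, $a,b=\pm1$, and correlators $C_{ij}=\sum_{a,b}ab\,P_{ab}$. Macrorealism implies, for example,
\begin{align}
K_2&\equiv1+\langle Q_1\rangle+\langle Q_2\rangle+C_{12}\ge0,\\
K_3&\equiv C_{12}+C_{23}-C_{13}\le1,\\
C&\equiv C_{12}+C_{23}+C_{34}-C_{14}\le2 .
\end{align}
The first measurement of a pair can be made by a negative-result procedure \cite{LG,BHM}. A probe covers one of the two regions, and the runs in which it does not respond are kept. A second series has the probe on the other region. The shape of the regions plays no part in this argument.

Quantum mechanically the procedure applies the projector $(1\pm Q_i)/2$ to the state $\rho$, and \cite{Fritz}
\begin{equation}\label{corr}
C_{ij}=\mathrm{Re}\,\mathrm{Tr}(\rho\,Q_iQ_j).
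\end{equation}
So $(C_{ij})$, with $C_{ii}=1$, is the Gram matrix of the unit vectors $Q_j\rho^{1/2}$. Call a real positive semidefinite matrix with unit diagonal a \emph{correlation matrix}. The L\"uders bound of an LGI that is linear in the $C_{ij}$ is its optimum over correlation matrices \cite{BMKG}. For the $N$-time analogue of $K_3$ and $C$ it is $N\cos(\pi/N)$. The L\"uders bound of $K_2$ is $-1/2$ \cite{MH}. Measurements with more than two projectors can exceed these bounds \cite{BE} and are not considered.

\textit{LGI using striped regions}: For mass $m$ and angular frequency $\omega$ one has $x(t)=x\cos\omega t+(p/m\omega)\sin\omega t$. By a \emph{mask} we mean a $2\pi$-periodic step function with values $\pm1$. We take
\begin{equation}\label{setup}
Q_j=f_j\big(kx(t_j)\big),\qquad t_j=\frac{2m\theta_j}{\hbar k^2},
\end{equation}
where the $f_j$ are masks and the stripe pattern has period $d=2\pi/k$. As $k$ grows with $\theta_j$ fixed, the particle has less and less time to move, but each harmonic $e^{inkx}$ of a mask still acquires the recoil phase $e^{in^2\theta_j}$. This is the Talbot effect \cite{Berry}, and it does not depend on the state. The simplest mask is the square wave $s(\phi)=\mathrm{sgn}\cos\phi$.

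The difficulty is that a mask can take only two values. It therefore has infinitely many harmonics, and almost all of their weight must dephase in the right way. We use square waves of widely separated periods as bits, on which Talbot evolution can apply any quadratic sign function. (For Talbot evolution as a logic gate, see Ref.~\cite{Talbotgates}.) We then show that Gauss sums over fields of characteristic two turn these discrete operations into arbitrary rotations.

\textit{Results}: The proofs are in the Supplemental Materials. Table~I compares the results with earlier values.

\begin{table}[b]
\caption{Earlier values for sharp position measurements on Gaussian states, and the limiting values proved here for every state. The last column equals the L\"uders bound.}
\begin{tabular}{|c|c|c|c|}
\hline
LGI & Macrorealism & Earlier & Here\\ \hline
$K_2$ & $\ge0$ & $-0.113$ \cite{MH}, $-0.215$ \cite{Hat} & $-1/2$\\ \hline
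$K_3$ & $\le1$ & $1.141$ \cite{MH} & $3/2$\\ \hline
$C$ & $\le2$ & $2.216$ \cite{MH} & $2\sqrt2$\\ \hline
\end{tabular}
\end{table}

(a) The main result concerns all LGIs on correlators at once.

\textbf{Theorem 1.} \emph{Let $G$ be an $N\times N$ correlation matrix and let $\eta>0$. There are masks $f_1,\dots,f_N$ and numbers $0<\theta_1<\dots<\theta_N$, depending only on $G$ and $\eta$, with the following property. For all $m$ and $\omega$, every state $\rho$, and all sufficiently large $k$, the measurements (\ref{setup}) satisfy $|\langle Q_j\rangle|<\eta$ for all $j$, and}
\begin{equation}\label{main}
\Big|P_{ab}(t_i,t_j)-\frac{1+ab\,G_{ij}}{4}\Big|<\eta
\end{equation}
\emph{for all $i<j$ and $a,b=\pm1$.}

By Eq.~(\ref{corr}), no other correlator matrices can be approached. The marginals in (\ref{main}) are close to $1/2$ whether or not the earlier measurement is made, so two-time no-signalling in time \cite{KB} holds in the limit. The quantity $K_2$ needs biased outcomes and is treated separately. One mask, used at both times, brings it arbitrarily close to $-1/2$ in every state (Supplement~II).

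(b) In Theorem 1 the region changes from one time to the next. In the setting of Ref.~\cite{BHM} this can be avoided.

\textbf{Corollary.} \emph{Let the oscillator start in the coherent state with mean position $0$ and mean momentum $p_0$. Given $G$ and $\eta$, there are times $t_j$ such that, for every sufficiently large $p_0$, a single time-independent function $Q(x)=\pm1$ gives the conclusions of Theorem 1.}

The function depends on $p_0$. The packet simply passes over a different mask at each measurement. Some such device is unavoidable. If $\rho$ is stationary, with populations $\rho_n$, and $Q$ is fixed, then
\[
C_{ij}=\sum_{n,l}\rho_n|Q_{nl}|^2\cos[(n-l)\omega(t_i-t_j)].
\]
This is a mixture of correlation matrices of rank at most two. Such mixtures form a compact set, which omits the extreme correlation matrices of rank three that exist for $N\ge6$ \cite{GPW}.

(c) For the four-time LGI a plain grating is enough. A square wave has only odd harmonics, and every odd square is $1$ modulo $8$. A delay $\theta=\pi/4$ therefore gives all harmonics the same phase.

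\textbf{Theorem 2.} \emph{Let $\rho$ have mean energy $E$, including the zero-point energy, and suppose that $\epsilon\equiv d\sqrt{2mE}/h\le1/10$. Measure $s(kx)$ at four times separated by $\Delta t=md^2/4h$. Then}
\begin{equation}\label{grating}
C\ge2\sqrt2-20\,\epsilon .
\end{equation}
\emph{In each pair, the earlier measurement changes the later outcome probabilities by at most $1.6\,\epsilon$. For the ground state and all thermal states,}
\begin{equation}\label{thermal}
C=2\sqrt2-3\sqrt{2/\pi}\;\epsilon+O(\epsilon^2).
\end{equation}

If the grating is carried along a classical orbit, the same bounds hold for the correspondingly displaced state, with $E$ the energy before displacement. They are then independent of the amplitude. The $\epsilon\to0$ correlator is a rotor correlator of the kind studied in Ref.~\cite{rotor}, and we claim no priority for it. Theorem 2 supplies its realization in an arbitrary state of a trapped particle, with an error bound.

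(d) At high temperature, stripes this narrow are needed.

\textbf{Theorem 3.} \emph{Let $\rho$ be a displaced thermal state with momentum spread $\Delta p$, and put $\nu=\tanh(\hbar\omega/2k_BT)$. At arbitrary times, measure $\pm1$-valued functions of position whose sign changes are at least $w$ apart. Then}
\begin{equation}\label{converse}
|C_{ij}-C^{\rm cl}_{ij}|\le3\nu+\frac{4\hbar}{w\,\Delta p},
\end{equation}
\emph{where $C^{\rm cl}_{ij}$ is the correlator of classical orbits distributed according to the Wigner function of $\rho$.}

The $C^{\rm cl}_{ij}$ obey every LGI, so $C\le2+12\nu+16\hbar/(w\Delta p)$. For the half-well measurement $w=\infty$, and the violation vanishes as $T\to\infty$ at every amplitude. For $k_BT\gg\hbar\omega$, Theorems 2 and 3 together show that a violation of fixed size requires, and is achieved with, stripe widths of order $\hbar/\sqrt{mk_BT}$.

\textit{A proposed experimental scheme}: The test of Theorem 2 calls for an absorbing grating with equal open and closed parts. Surviving it is a negative result, and shifting it by $d/2$ selects the other outcome. The later measurement records the position modulo $d$.

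For a $^{87}$Rb atom in the ground state of a trap with $\omega=2\pi\times10\,$Hz, a period $d=390\,$nm gives $\Delta t\approx8\,\mu$s and $\epsilon\approx0.018$. Equation~(\ref{grating}) then guarantees $C>2.4$, and the first two terms of Eq.~(\ref{thermal}) give about $2.78$. A particle of $10^6$ amu with $\omega=100\,$s$^{-1}$ would need $d\approx3\,$nm for a similar $\epsilon$, which is very demanding.

The edges need not be placed exactly. Suppose the actual regions differ from the ideal ones on sets of probability at most $\eta$ at each time. Each vector $Q_j\rho^{1/2}$ then moves by at most $2\sqrt\eta$, so $C$ changes by at most $16\sqrt\eta$. Throughout, the measurements are taken to be instantaneous and the evolution between them unitary.

\textit{Concluding remarks}: The small violations found so far for the coherent state reflect the choice of regions. With free choice of regions, every oscillator state yields the same closed set of correlator matrices as the whole of quantum theory does with two-outcome projective measurements. Mass and energy only set the scale of the stripes.

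Theorem 1 is an existence result. Its masks are extremely intricate, and we give no bound on their complexity. We also leave open whether arbitrary single-time averages can be prescribed along with $G$, and whether one fixed region can bring $K_3$ to $3/2$ in a thermal state.

\pagebreak
\widetext
\begin{center}\textbf{\large Supplemental Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Supplements I--IV prove Theorem 1 and its Corollary. Supplements V and VI prove Theorems 2 and 3. For functions on the circle or on a finite set, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to the uniform probability measure. A subscript $J$ on a periodic function denotes its Fej\'er mean of degree $J$. This has no new frequencies and no larger supremum, and it converges to the function in norm and at points of continuity.

\begin{center}\textbf{Supplement I}\\[1mm]\textit{\textbf{Pair probabilities and the limit of fine stripes}}\end{center}

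Expanding the projectors gives
\begin{equation}\label{pair}
4P_{ab}(t_i,t_j)=1+a\langle Q_i\rangle+\tfrac b2\big(\langle Q_j\rangle+\langle Q_iQ_jQ_i\rangle\big)+ab\,C_{ij}.
\end{equation}
Let $\bar x,\bar p$ be the position and momentum at time $(t_i+t_j)/2$, and put $\beta=\omega(t_j-t_i)/2$. Then
\begin{equation}\label{mid}
x(t_i)=\bar x\cos\beta-\frac{\bar p\sin\beta}{m\omega},\qquad x(t_j)=\bar x\cos\beta+\frac{\bar p\sin\beta}{m\omega}.
\end{equation}
Call a mask \emph{antiperiodic} if $f(\phi+\pi)=-f(\phi)$. The displacement $V=\exp[-i\pi\bar p/(\hbar k\cos\beta)]$ shifts both positions in (\ref{mid}) by $d/2$. For antiperiodic masks it therefore reverses the signs of $Q_i$ and $Q_j$. Hence
\begin{equation}\label{odd}
|\langle Q_i\rangle|,\ |\langle Q_j\rangle|,\ |\langle Q_iQ_jQ_i\rangle|\ \le\ \tfrac12\,\mathrm{Tr}\,|\rho-V\rho V^\dagger| .
\end{equation}
For the times (\ref{setup}), $V\to1$ strongly as $k\to\infty$, so the right side tends to zero for every $\rho$.

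For $f=\sum_n\hat f(n)e^{in\phi}$, define the Talbot image $\mathcal T_\theta f=\sum_n e^{in^2\theta}\hat f(n)e^{in\phi}$.

\textbf{Lemma 1.} \emph{For fixed masks and $\theta_j$, and every $\rho$, as $k\to\infty$ one has $C_{ij}\to\mathrm{Re}\,(\mathcal T_{\theta_i}f_i,\mathcal T_{\theta_j}f_j)$ and $\langle Q_j\rangle\to\hat f_j(0)$.}

\textit{Proof.} By dominated convergence it is enough to treat a pure state $\psi$. For a bounded periodic function $g$, the integral $\int g(kx)|\psi(x)|^2dx$ tends to the mean of $g$, by the Riemann-Lebesgue lemma. Since $t_j\to0$, the position density at $t_j$ tends to $|\psi|^2$ in $L^1$. Thus
\[
\|(f-f_J)(kx(t_j))\psi\|\to\|f-f_J\|,
\]
and it suffices to prove the limits with trigonometric polynomials in place of the masks. For one harmonic,
\[
e^{inkx(t)}=e^{i\hbar n^2k^2\sin\omega t\cos\omega t/2m\omega}\;e^{inkx\cos\omega t}\;e^{inkp\sin\omega t/m\omega}.
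\]
At $t=t_j$ the scalar factor tends to $e^{in^2\theta_j}$, while $k\sin\omega t_j\to0$ and $k(1-\cos\omega t_j)\to0$. Hence $\|e^{inkx(t_j)}\psi-e^{in^2\theta_j}e^{inkx}\psi\|\to0$. The vectors $e^{inkx}\psi$ become orthonormal as $k\to\infty$, again by the Riemann-Lebesgue lemma. Both limits follow. $\square$

\begin{center}\textbf{Supplement II}\\[1mm]\textit{\textbf{Square waves as bits}}\end{center}

Let $\mathcal H_D$ be the space of real functions of $z\in\mathbb F_2^D$. Given a quadratic form $q(u)=\sum_{a\le b}c_{ab}u_au_b$ with $c_{ab}\in\{0,1\}$, let $U_q$ be the orthogonal involution that multiplies each Walsh function $(-1)^{u\cdot z}$ by $(-1)^{q(u)}$.

\textbf{Lemma 2.} \emph{Let $q_1,\dots,q_N$ be quadratic forms, let $F_1,\dots,F_N\in\mathcal H_D$ take values $\pm1$, and let $\eta>0$. There are masks $f_j$ and numbers $0<\theta_1<\dots<\theta_N$ with}
\[
\big|(\mathcal T_{\theta_i}f_i,\mathcal T_{\theta_j}f_j)-(U_{q_i}F_i,U_{q_j}F_j)\big|<\eta,\qquad \hat f_j(0)=(1,F_j).
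\]
\emph{Equal functions $F_j$ give equal masks. If $F_j$ changes sign with $z_1$, then $f_j$ is antiperiodic.}

\textit{Proof.} Let $L$ be a large multiple of $4$, and put $\lambda_a=L^{2^{a-1}-1}$ for $1\le a\le D$. Define bits $z_a(\phi)$ by $(-1)^{z_a(\phi)}=s(\lambda_a\phi)$, and set $f_j=F_j\circ z$.

Any nonempty product of these waves changes sign under a shift by half the period of its slowest factor. It therefore has mean zero. So the bits are independent and uniform, and $F\mapsto F\circ z$ is an isometry that preserves means. A shift by $\pi$ flips $z_1$ alone, which gives the last assertion.

Put $\Lambda_{aa}=\lambda_a^2$, and $\Lambda_{ab}=2\lambda_a\lambda_b$ for $a<b$. The sums $2^{a-1}+2^{b-1}$ with $a\le b$ are distinct. So the ratio of two different $\Lambda$'s is either an even integer or at most $2/L$. With $c^{(j)}_{ab}$ the coefficients of $q_j$, choose
\[
\theta_j=2\pi j+\pi\sum_{a\le b}c^{(j)}_{ab}/\Lambda_{ab}.
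\]
For large $L$ these numbers increase with $j$, and $\theta_j\Lambda_{ab}\equiv\pi c^{(j)}_{ab}+O(1/L)$ modulo $2\pi$.

The Walsh function labelled by $u$ corresponds to the product $\prod_{a:u_a=1}s(\lambda_a\phi)$. Replacing $s$ by $s_J$ changes this by at most $D\|s-s_J\|$ in norm, for every $L$. The new product has frequencies $n=\sum_{a:u_a=1}n_a\lambda_a$, with $n_a$ odd and $|n_a|\le J$. For fixed $J$ and $D$, each of them satisfies
\[
\theta_jn^2=\sum_{a\le b}\theta_j\Lambda_{ab}\,n_an_b\,u_au_b\equiv\pi q_j(u)+O(1/L)\pmod{2\pi}.
\]
So $\mathcal T_{\theta_j}$ multiplies the original product by $(-1)^{q_j(u)}$, up to an error of norm at most $2D\|s-s_J\|+O(1/L)$. Let $L\to\infty$ and then $J\to\infty$. By linearity, $\|\mathcal T_{\theta_j}f_j-(U_{q_j}F_j)\circ z\|\to0$. $\square$

\textit{The two-time bound.} Take $D=2$. Let $F_1=F_2=F$ equal $+1$ at $z=0$ and $-1$ elsewhere, so that $F$ has mean $-1/2$. Take $q_1=0$ and $q_2=u_1^2+u_2^2+u_1u_2$. Since $q_2(u)=1$ for all $u\ne0$, we have $U_{q_2}F=-1-F$ and $(F,U_{q_2}F)=-1/2$. By Lemmas 1 and 2, $K_2$ comes arbitrarily close to $1-\frac12-\frac12-\frac12=-\frac12$.

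\begin{center}\textbf{Supplement III}\\[1mm]\textit{\textbf{Prescribing the phases of Gauss sums}}\end{center}

For a nontrivial multiplicative character $\chi$ of $\mathbb F_{2^R}$, with $\chi(0)=0$, let $g(\chi)=\sum_y\chi(y)(-1)^{\mathrm{tr}\,y}$. The standard identities are $|g(\chi)|=2^{R/2}$, $g(\bar\chi)=\overline{g(\chi)}$, and
\begin{equation}\label{gauss}
\sum_{y'}(-1)^{\mathrm{tr}(yy')}\chi(y')=g(\chi)\,\bar\chi(y).
\end{equation}
Write $\mathrm{wt}(n)$ for the sum of the binary digits of $n$. We use two classical theorems.

\emph{Stickelberger} \cite{Wash}: Let $r=2^\mu-1$, let $\mathfrak p$ be a prime of $\mathbb Q(e^{2\pi i/r})$ above $2$, and let $\chi_0$ be the inverse of the Teichm\"uller character of its residue field $\mathbb F_{2^\mu}$. For $0<n<r$, the $\mathfrak p$-adic valuation of $g(\chi_0^n)$ is $\mathrm{wt}(n)$. The valuation of $2$ is $1$.

\emph{Davenport-Hasse} \cite{LN}: Composing a nontrivial character $\chi$ with the norm from an extension of degree $e$ gives a character with Gauss sum $-(-g(\chi))^e$.

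Independence of Gauss sums is known in much greater generality \cite{Katz}. Steering their phases by field extensions was used by Schmidt \cite{Schmidt} to construct Boolean functions. We prove directly the case that is needed.

\textbf{Lemma 3.} \emph{Let $\Omega$ be a finite set of integers congruent to $1$ modulo $4$. Let real numbers $\gamma_n$ $(n\in\Omega)$ and $\eta>0$ be given. There are characters $\chi$ of arbitrarily large order, on fields $\mathbb F_{2^R}$ with $R$ even, such that $|2^{-R/2}g(\chi^n)-e^{i\gamma_n}|<\eta$ for all $n\in\Omega$.}

\textit{Proof.} The numbers $|n|$ are odd and distinct, and $g(\chi^{-n})=\overline{g(\chi^n)}$. So it suffices to prescribe the phases for all odd $n$ with $1\le n\le K$, for any given $K$.

\emph{Step 1.} We claim that the functions $\Delta_n(t)=\mathrm{wt}(n(t+1))-\mathrm{wt}(nt)$, for odd $n\le K$, are linearly independent on the positive integers. Let $v(l)$ be the exponent of $2$ in $l$. Since $\mathrm{wt}(l)-\mathrm{wt}(l-1)=1-v(l)$,
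\[
\Delta_n(t)=n-\sum_{nt<l\le n(t+1)}v(l).
\]
Take a nonzero combination $\sum c_n\Delta_n$, and let $n_*$ be its largest index. Let $2^B>n_*^2$, and choose $t$ with $n_*t<2^B\le n_*(t+1)$. For $n\le n_*$ and $l$ in the above range, $|n_*l-n2^B|<n_*^2$.

If $n_*l\ne n2^B$, then $v(l)=v(n_*l-n2^B)<2\log_2n_*$. If $n_*l=n2^B$, then $n_*$ divides $n$, so $n=n_*$ and $l=2^B$. This last term does occur. Therefore $\sum c_n\Delta_n(t)=-c_{n_*}B+O(1)$, which is nonzero for large $B$. This proves the claim.

\emph{Step 2.} Finitely many independent functions are already independent on a finite set. Choose a prime $\mu$ so large that the $\Delta_n$ are independent on $1\le t<\mu$, and that $r=2^\mu-1>K\mu$. Put $\alpha_n=g(\chi_0^n)^2/2^\mu$, so that $|\alpha_n|=1$. Suppose that $\prod_n\alpha_n^{c_n}=1$ with integers $c_n$.

Every prime factor of $r$ is $1$ modulo $\mu$. So each $t$ with $1\le t\le\mu$ is coprime to $r$, and it defines a Galois automorphism sending $g(\chi_0^n)$ to $g(\chi_0^{nt})$. Apply this automorphism and take valuations:
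\[
\sum_nc_n\,[2\,\mathrm{wt}(nt)-\mu]=0,\qquad1\le t\le\mu .
\]
Subtracting consecutive equations gives $\sum c_n\Delta_n(t)=0$ for $1\le t<\mu$. Hence all $c_n$ vanish, and the $\alpha_n$ are multiplicatively independent.

\emph{Step 3.} By Kronecker's theorem, the vectors $(\alpha_n^l)_n$, $l=1,2,\dots$, are dense in the torus. Lift $\chi_0$ to a character $\chi$ of the extension of degree $2l$. Then $\chi$ has order $r$, the exponent $R=2l\mu$ is even, and $2^{-R/2}g(\chi^n)=-\alpha_n^l$. A suitable $l$ gives the required phases. The order $r$ can be made as large as we wish through $\mu$. $\square$

\begin{center}\textbf{Supplement IV}\\[1mm]\textit{\textbf{Construction of the masks}}\end{center}

The real Pauli group $\mathcal P_D$ consists of the operators $w(z)\mapsto\pm(-1)^{u\cdot z}w(z+u')$ on $\mathcal H_D$. They are signed permutations, so they preserve the defect $\delta(w)=\big\||w|-1\big\|$. This is the distance from $w$ to the nearest $\pm1$-valued function.

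For a set $I$ of bits, let $W_I$ be the orthogonal Walsh-Hadamard transform in those bits. It is an involution, and $W_I\mathcal P_DW_I=\mathcal P_D$. Let $A_aw$ be the root mean square of $w$ over the bit $z_a$. The map $A_a$ depends only on $|w|$ and satisfies $\|A_aw-A_aw'\|\le\|w-w'\|$.

The next lemma performs a rotation up to a harmless Pauli operator, an idea familiar from gate teleportation \cite{GC}.

\textbf{Lemma 4.} \emph{Let $w\in\mathcal H_D$ be a unit vector, let $a$ be one of the bits, and let $\eta>0$. There are an even $R$ and a map $P:\mathbb F_2^R\to\mathcal P_D$ such that}
\[
w'(z,y)=2^{-R/2}\sum_{y'}(-1)^{y\cdot y'}\big(P(y')w\big)(z)
\]
\emph{satisfies $\big\||w'|-A_aw\big\|<\eta$. Here $A_aw$ is regarded as independent of $y$.}

\textit{Proof.} Write $z=(z_a,z')$, with $z'=(z'_1,\dots,z'_{D-1})$. Encode $w$ as the complex function $c(z')=w(0,z')+iw(1,z')$. Multiplying $c$ by $i$, or by $(-1)^{z'_b}$, is a real Pauli operator on $w$. Choose $\gamma(z')$ so that $e^{i\gamma(z')}c(z')=e^{i\pi/4}|c(z')|$.

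Let $\kappa(\phi)=i^{\lfloor2\phi/\pi\rfloor}$. Since $\kappa(\phi+\pi/2)=i\kappa(\phi)$, all frequencies of $\kappa$ are $1$ modulo $4$. Fix $J$ with $\|\kappa-\kappa_J\|+D\|s-s_J\|<\eta/5$. Fix a multiple $L$ of $4$ with $L>2J$, and define
\[
\xi_{z'}(\phi)=\kappa(\phi)\prod_{b:\,z'_b=1}s(L^b\phi)\ \in\{\pm1,\pm i\}.
\]
Let $\tilde\xi_{z'}$ be the same product with $\kappa_J$ and $s_J$. Then $\|\xi_{z'}-\tilde\xi_{z'}\|<\eta/5$ and $|\tilde\xi_{z'}|\le1$.

The frequencies of $\tilde\xi_{z'}$ have the form $n_0+\sum_bn_bL^b$, with $|n_0|,|n_b|\le J$. Here $n_0\equiv1\pmod4$, and $n_b$ is odd if $z'_b=1$ and zero otherwise. Because $L>2J$, this expansion is unique. So the frequency sets $\Omega_{z'}$ are disjoint, and all their elements are $1$ modulo $4$. Lemma 3 therefore gives a character $\chi$ of large order $r$ with
\[
|2^{-R/2}g(\chi^n)-e^{i\gamma(z')}|<\eta/5\qquad\text{for all }z'\text{ and all }n\in\Omega_{z'}.
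\]

Identify $\mathbb F_2^R$ with the field $\mathbb F_{2^R}$. Let $\phi(y)=\arg\chi(y)$, with $\phi(0)=0$. Define $P(y)$ as multiplication of $c(z')$ by $\xi_{z'}(\phi(y))$. For each $y$ this is a Pauli operator. We may use the kernel $(-1)^{\mathrm{tr}(yy')}$ in the transform, since that only permutes the values of $y$. Call this transform $W$.

Take $r$ so large that the characters $\chi^n$ involved are nontrivial and distinct, and hence orthogonal. Applying (\ref{gauss}) to each harmonic gives
\[
\big\|W[\tilde\xi_{z'}\circ\phi]-e^{i\gamma(z')}\tilde\xi_{z'}\circ(-\phi)\big\|\le\eta/5+O(2^{-R/2}),
\]
where the last term comes from the point $y=0$. For $y\ne0$, the angle $\phi(y)$ is uniformly distributed over the multiples of $2\pi/r$. The functions $|\xi_{z'}-\tilde\xi_{z'}|^2$ are Riemann integrable. So $\|(\xi_{z'}-\tilde\xi_{z'})\circ(\pm\phi)\|\le\eta/5+o(1)$ as $r\to\infty$. For large $r$ it follows that
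\[
\big\|W[\xi_{z'}\circ\phi]-e^{i\gamma(z')}\xi_{z'}\circ(-\phi)\big\|<\eta\qquad\text{for every }z'.
\]
Since $W$ is real, $w'$ is encoded by $c(z')\,W[\xi_{z'}\circ\phi](y)$. Thus $w'$ lies within $\eta$ of the function encoded by $e^{i\pi/4}|c(z')|\,\xi_{z'}(-\phi(y))$. The real and imaginary parts of this expression both have modulus $|c(z')|/\sqrt2=A_aw$. $\square$

\textbf{Lemma 5.} \emph{For every correlation matrix $G$ and every $\eta>0$, there are $D$, quadratic forms $q_j$, and $\pm1$-valued $F_j\in\mathcal H_D$ with $|(U_{q_i}F_i,U_{q_j}F_j)-G_{ij}|<2\eta$ for all $i,j$.}

\textit{Proof.} Start with vectors $v_1,\dots,v_N$ in some $\mathcal H_D$ whose Gram matrix is $G$, and with empty sets of bits $I_1,\dots,I_N$. A \emph{move at $j$} is specified by a map $P:\mathbb F_2^R\to\mathcal P_D$ with $R$ even. It adjoins $R$ new bits $y$, replaces every $v_i$ by
\[
(z,y)\mapsto\big(W_{I_j}P(y)W_{I_j}v_i\big)(z),
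\]
and then adds the new bits to $I_j$. A move has three properties.

(i) It preserves the Gram matrix, because it acts by an orthogonal operator for each $y$.

(ii) It preserves $\delta(W_{I_i}v_i)$ for $i\ne j$. Indeed, for each $y$ the new $W_{I_i}v_i$ is the old one acted on by $W_{I_i}W_{I_j}P(y)W_{I_j}W_{I_i}$, which is a Pauli operator.

(iii) It replaces $w=W_{I_j}v_j$ by the function $w'$ of Lemma 4.

Treat $j=1,\dots,N$ in turn. Suppose there are $D$ bits when the turn of $j$ begins, and let $w=W_{I_j}v_j$ at that moment. Make $D$ moves at $j$. For the $a$th move, use Lemma 4 on the current space, with the bit $a$ and tolerance $\eta/D$. Since each $A_a$ is $1$-Lipschitz, after $a$ moves $|W_{I_j}v_j|$ is within $a\eta/D$ of $A_a\cdots A_1w$. But $A_D\cdots A_1w$ is the constant $\|w\|=1$. So the turn ends with $\delta(W_{I_j}v_j)<\eta$, and by (ii) later turns do not change this.

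We now have vectors with Gram matrix $G$, and disjoint sets $I_j$ of even size with $\delta(W_{I_j}v_j)<\eta$. It remains to replace $W_{I_j}$ by an operator $U_q$. Split each $I_j$ into pairs $(a,b)$, and let $q_j(u)=\sum u_au_b$, summed over the pairs in $I_j$. For one pair, the matrix of $U_q$ is
\[
\tfrac12(-1)^{(z_a+z'_a)(z_b+z'_b)}=(-1)^{z_az_b}\cdot\tfrac12(-1)^{z_az'_b+z_bz'_a}\cdot(-1)^{z'_az'_b}.
\]
Thus $U_{q_j}=M_jS_jW_{I_j}M_j$, where $M_j$ multiplies by $(-1)^{q_j(z)}$ and $S_j$ swaps the two bits in each pair. Put $M=M_1\cdots M_N$. As the sets $I_j$ are disjoint, $U_{q_j}Mv_j=MS_jW_{I_j}v_j$. This is a signed permutation of $W_{I_j}v_j$, so it lies within $\eta$ of a $\pm1$-valued function $F_j$. Hence $\|U_{q_j}F_j-Mv_j\|<\eta$. The unit vectors $Mv_j$ have Gram matrix $G$, and the lemma follows. $\square$

\textit{Proof of Theorem 1.} Take $F_j$ and $q_j$ from Lemma 5. Adjoin a new first bit, on which no $q_j$ depends, and multiply every $F_j$ by $(-1)^{z_1}$. The inner products are unchanged. Lemma 2 now gives antiperiodic masks and increasing $\theta_j$, independent of $m$, $\omega$ and $\rho$. By Lemma 1, $\lim_{k\to\infty}C_{ij}$ is as close to $G_{ij}$ as we wish. By (\ref{odd}), the remaining expectation values in (\ref{pair}) tend to zero. $\square$

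\textit{Proof of the Corollary.} Apply Theorem 1 to the ground state, and fix $k$ so large that also $\omega t_N<\pi/2$. Put $X_j=(p_0/m\omega)\sin\omega t_j$. The distances between these points grow without bound as $p_0\to\infty$. Define $Q(x)=f_j(k(x-X_j))$, where $X_j$ is the point nearest to $x$.

Measuring $Q(x(t_j))$ in the coherent state is equivalent to measuring $Q(x(t_j)+X_j)$ in the ground state. As $p_0\to\infty$, the function $Q(x+X_j)$ tends to $f_j(kx)$ pointwise and boundedly. The operators therefore converge strongly, and so do all the products in (\ref{pair}). $\square$

\begin{center}\textbf{Supplement V}\\[1mm]\textit{\textbf{The plain grating}}\end{center}

\textit{Proof of Theorem 2.} Write $s(\phi)=\sum_{n\ \rm odd}a_ne^{in\phi}$, with $a_n=a_{-n}$ real and $|a_n|=2/(\pi|n|)$. At all times $\langle p^2\rangle\le2mE=(\hbar k\epsilon)^2$. Since $E\ge\hbar\omega/2$, we also have $\omega\Delta t\le\pi\epsilon^2/2$.

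Consider two times separated by $l\Delta t$, with $l=1$ or $3$. In the notation of (\ref{mid}), $\beta\le l\pi\epsilon^2/4$, so $\cos\beta>0.999$. The Weyl relation gives
\begin{equation}\label{series}
C_{ij}=\mathrm{Re}\sum_{n,n'}a_na_{n'}\,e^{inn'\theta}\,\langle Z_{nn'}\rangle,\qquad Z_{nn'}=e^{ik[n'x(t_j)-nx(t_i)]},\qquad\theta=\frac{l\pi}{4}\,\frac{\sin2\beta}{2\beta}.
\end{equation}
This holds first for the Fej\'er means, which converge strongly as operators. The estimates below show that the series converges absolutely, so the Fej\'er weights can be removed.

\emph{Terms with $n\ne n'$.} By (\ref{mid}), $[\bar p,Z_{nn'}]=\hbar k(n'-n)\cos\beta\;Z_{nn'}$. Taking expectations gives $|\langle Z_{nn'}\rangle|\le2\epsilon/(|n-n'|\cos\beta)$. Euler's sum $\sum_{u,v\ge1}1/[uv(u+v)]$ equals $2\zeta(3)$, and its terms with $u,v$ both even make up one eighth of it. Separating equal and opposite signs of $n,n'$ shows that
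\[
\sum_{n\ne n'\ \rm odd}\frac1{|n||n'||n-n'|}=2\cdot\frac78\cdot2\zeta(3)=\frac72\zeta(3).
\]
These terms therefore contribute at most $28\zeta(3)\epsilon/(\pi^2\cos\beta)<3.42\,\epsilon$.

\emph{Terms with $n=n'$.} Put $Y=k[x(t_j)-x(t_i)]=2k\bar p\sin\beta/m\omega$. These terms sum to $\sum_na_n^2\cos(n^2\theta)\langle\cos nY\rangle$. The phase error $\vartheta=l\pi/4-\theta$ satisfies $0\le\vartheta\le l^3\pi^3\epsilon^4/96$. Replacing $\theta$ by $l\pi/4$ thus costs at most
\[
\frac8{\pi^2}\int_0^\infty\min\Big(\vartheta,\frac2{u^2}\Big)du=\frac{16\sqrt{2\vartheta}}{\pi^2}<1.31\,l^{3/2}\epsilon^2 .
\]
Since $n^2\equiv1\pmod8$, what remains is $\cos(l\pi/4)\langle\Lambda(Y)\rangle$, where $\Lambda(u)=\sum_na_n^2\cos nu$. This is the triangle wave, equal to $1-2|u|/\pi$ for $|u|\le\pi$. Hence $0\le1-\langle\Lambda(Y)\rangle\le(2/\pi)\langle|Y|\rangle\le l\epsilon$. Altogether,
\[
|C_{ij}-\cos(l\pi/4)|\le3.42\,\epsilon+l\epsilon/\sqrt2+1.31\,l^{3/2}\epsilon^2 .
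\]
Summing over $l=1,1,1,3$ gives $C\ge2\sqrt2-18\epsilon-11\epsilon^2$. For $\epsilon\le1/10$ this implies (\ref{grating}).

\emph{Signalling.} We have $\mathrm{Tr}\,|[\bar p,\rho]|\le2\langle\bar p^2\rangle^{1/2}$, so the right side of (\ref{odd}) is at most $\pi\epsilon/\cos\beta$. By (\ref{pair}), the earlier measurement changes a later probability by $|\langle Q_iQ_jQ_i\rangle-\langle Q_j\rangle|/4$. This is less than $1.6\,\epsilon$.

\emph{Thermal states.} Here $\bar p$ is a centred Gaussian with variance $(\hbar k\epsilon)^2/2$. Hence $\langle\Lambda(Y)\rangle=1-l\epsilon/\sqrt\pi+O(\epsilon^2)$. The position spread $\sigma$ obeys $k\sigma\ge1/(\sqrt2\epsilon)$ by the uncertainty relation, and $|\langle Z_{nn'}\rangle|\le\exp[-k^2\sigma^2(n-n')^2\cos^2\beta/2]$. So the terms with $n\ne n'$ are exponentially small in $1/\epsilon^2$. Summing the four correlators gives (\ref{thermal}). $\square$

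\textit{The value $2.8$ in the preprint of Ref.~\cite{BHM}.} Suppose each $Q_j$ takes one of its two values with probability $1-\eta_j$. Then $Q_j\rho^{1/2}$ is at distance $2\sqrt{\eta_j}$ from $\pm\rho^{1/2}$, and so $C\le2+4\sum_j\sqrt{\eta_j}$. The first row of Table II of that preprint has amplitude $10^{-5}\,$m, packet width $1.2\times10^{-8}\,$m, and $\omega t_j=3.0,\,7.8,\,12.6,\,17.4$. The packet is then more than $27$ widths from the boundary at all four times, which gives $C<2+10^{-70}$. For this reason Table~I uses the values of Ref.~\cite{MH}.

\begin{center}\textbf{Supplement VI}\\[1mm]\textit{\textbf{Wide stripes in a thermal state}}\end{center}

\textit{Proof of Theorem 3.} The position variance is $\sigma^2=\hbar/(2m\omega\nu)$, and $\Delta p=m\omega\sigma$. Hence $\nu\sigma=\hbar/(2\Delta p)$. Put $\xi_j=[x(t_j)-\langle x(t_j)\rangle]/\sigma$ and $\tau=\omega(t_j-t_i)$. The state is Gaussian, so
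\[
\langle e^{a\xi_i-a^2/2}\,e^{b\xi_j-b^2/2}\rangle=e^{ab(\cos\tau+i\nu\sin\tau)}.
\]
Write $Q_i=f(\xi_i)$ and $Q_j=\tilde f(\xi_j)$. Let $f_n$ and $\tilde f_n$ be the coefficients of these functions in the orthonormal Hermite polynomials. Comparing powers of $a$ and $b$ gives
\[
C_{ij}=\sum_nf_n\tilde f_n\,\Phi_n(\nu),\qquad C^{\rm cl}_{ij}=\sum_nf_n\tilde f_n\,\Phi_n(0),\qquad\Phi_n(y)=\mathrm{Re}\,(\cos\tau+iy\sin\tau)^n .
\]
We claim that $|\Phi_n(\nu)-\Phi_n(0)|\le2\min(1,n\nu^2)$. The difference is zero for $n\le1$ and never exceeds $2$. So we may assume $n\ge2$ and $\nu^2\le1/2$. Put $u=(1-\nu^2)\sin^2\tau$. For $0\le y\le\nu$,
\[
|\Phi_n''(y)|\le\frac{n(n-1)\,u(1-u)^{(n-2)/2}}{1-\nu^2}\le4n,
\]
because $u(1-u)^{(n-2)/2}\le2/n$. Since $\Phi_n'(0)=0$, the claim follows from Taylor's theorem.

Now use $\min(1,y)\le(1-e^{-y})/(1-e^{-1})$ and the Cauchy-Schwarz inequality:
\begin{equation}\label{noise}
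|C_{ij}-C_{ij}^{\rm cl}|\le\frac{2\sqrt{\mathcal N(f)\,\mathcal N(\tilde f)}}{1-e^{-1}},\qquad\mathcal N(f)=\sum_nf_n^2\,(1-e^{-n\nu^2})=2\Pr[f(\xi)\ne f(\xi')].
\end{equation}
Here $\xi$ and $\xi'$ are standard normal variables with correlation $e^{-\nu^2}$.

This probability is bounded by a standard rotation argument, as in Ref.~\cite{Ledoux}. Join $\xi$ to $\xi'$ by the path $\xi\cos\alpha+\xi''\sin\alpha$, where $\xi''$ is an independent standard normal variable and $0\le\alpha\le\arccos e^{-\nu^2}\le\sqrt2\,\nu$. By Rice's formula, the path crosses a level $b$ on average at most $(\sqrt2\,\nu/\pi)e^{-b^2/2}$ times. The sign changes $b$ of $f$ are at least $w/\sigma$ apart, so $\sum_be^{-b^2/2}\le1+\sqrt{2\pi}\,\sigma/w$. Therefore
\[
\mathcal N(f)\le\frac{2\sqrt2}{\pi}\Big(\nu+\sqrt{\frac\pi2}\,\frac{\hbar}{w\,\Delta p}\Big),
\]
and the same bound holds for $\tilde f$. Inserting these in (\ref{noise}) gives $|C_{ij}-C^{\rm cl}_{ij}|\le2.85\,\nu+3.6\,\hbar/(w\Delta p)$, which implies (\ref{converse}). $\square$

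\end{document}
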